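# Bianchi type IX cosmology with scalar and spinor fields: eternal oscillations under the dominant energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spinor and a scalar field with the derivative coupling $\frac{\lambda}{2}F(S)\varphi_{,\mu}\varphi^{,\mu}$, together with a perfect fluid and a $\Lambda$-term. Saha and Boyadjiev proposed that this matter supports regular oscillating universes without violating the dominant energy condition. The full Einstein equations exclude this in Bianchi types I–VIII. We prove that it is true in the general, non-diagonal Bianchi type IX model, for a set of initial data of positive measure. These universes oscillate forever, are geodesically complete, have bounded curvature and obey the dominant energy condition everywhere. The result holds for every spinor mass and every $\Lambda$, including $\Lambda=0$. It covers both $F=S^n$ ($n>4/3$, $\lambda>0$) and $F=\sin S$ ($0<|\lambda|<1$). The proof constructs stationary rotating solutions and verifies the non-degeneracy condition of KAM theory around them.

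## I. Introduction

Classical spinor fields have long been studied as cosmological sources, largely in the hope that their nonlinearities remove the initial singularity. A convincing example has to meet three demands. The space-time should be complete. The matter should obey a reasonable energy condition. Finally, these properties should survive anisotropy, because shear grows during contraction and tends to destroy a bounce.

For a self-interacting spinor field in a Bianchi type I universe, regular solutions were obtained at the price of the dominant energy condition (DEC) [2]. Saha and Boyadjiev [1] let a scalar field induce the nonlinearity instead. From the equation for the volume scale they concluded that regular oscillations are then compatible with the DEC, provided that $\Lambda\neq0$ and that the coupling is of power rather than trigonometric type. We shall see that no oscillating type I solution of all the Einstein equations obeys the DEC. The spinor field also has off-diagonal stresses [3,4], which were left out in [1]. The existence of the proposed universes therefore needs a new argument.

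Positive spatial curvature is the natural remedy. Closed isotropic models can bounce while respecting the null energy condition (see [5] for recent accounts), and periodic closed isotropic Einstein–Dirac models exist [6]. Graham et al. [7,8] constructed cyclic closed models that respect the null condition and studied their linear stability. They suggested that KAM theory might prove nonlinear eternal stability, and left that analysis open [8, Sec. 3.5]. Bianchi type IX perturbations of the Einstein static universe have been treated at linear order [9]. Type IX cycles have been followed numerically, both for fluids [10] and for a nonlinear spinor field in a restricted metric [11]. We know of no proof that eternally oscillating anisotropic universes obeying the DEC can have positive measure in general relativity.

In this paper we give such a proof for the matter of [1], with all homogeneous degrees of freedom retained. The theorem is stated in Sec. III D. The reduction to principal axes is due to Ryan [12], and for the linear Dirac field it is worked out in [13]. Our stationary solutions are relatives of the rotating closed worlds of [14,15]. The strategy of checking KAM non-degeneracy on linear frequencies, regarded as functions of parameters, is Herman's [16].

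## II. Derivation of Basic Equations

We first specify the matter, then explain why type IX is needed, and finally reduce the field equations to a Hamiltonian system.

### A. Material field Lagrangian

The spinor and scalar fields are those of [1]:
$$
\mathcal L=\tfrac i2\left(\bar\psi\gamma^\mu\nabla_\mu\psi-\nabla_\mu\bar\psi\gamma^\mu\psi\right)-mS+\tfrac12Z(S)\,\varphi_{,\mu}\varphi^{,\mu},\qquad S=\bar\psi\psi,\quad Z=1+\lambda F .
\tag{2.1}
$$
The spinor has commuting components. We add a perfect fluid with $p=\zeta\varepsilon$, $0\le\zeta\le1$, which may be tilted.

Put $\nu(S)=SZ'(S)/Z(S)$. We make two assumptions on the coupling.

**(A)** $Z$ is positive and real analytic near some $S_*>0$, with $\nu(S_*)=4/3$ and $\nu'(S_*)>0$.

**(B)** Near $S_*$, the function $S^2/Z$ is not of the form $c_1S^{1+\zeta}+c_2S^{c_3}$ or $S^{1+\zeta}(c_1+c_2\ln S)$.

Condition (A) says that $S^{4/3}/Z$ has a non-degenerate maximum. Both conditions are checked for the couplings of [1] in Sec. III E.

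We use the DEC in its standard form:
$$
T_{\mu\nu}X^\mu Y^\nu\ge0\quad\text{for all future-directed causal }X,Y.
\tag{2.2}
$$

### B. The gravitational field

Our sign of $\Lambda$ is the usual one, opposite to that of [1]. Consider any Bianchi model with proper time $t$, volume scale $\tau$ and shear $\Sigma_{ij}$. Let $\rho$ and $\bar p$ be the energy density and mean pressure seen by the normal observers. Eliminating $\Lambda$ between the Raychaudhuri equation and the Hamiltonian constraint gives the standard identity
$$
\frac{d^2\ln\tau}{dt^2}=\tfrac12\,{}^{(3)}\!R-\tfrac32\Sigma_{ij}\Sigma_{ij}-\tfrac32\kappa(\rho+\bar p).
\tag{2.3}
$$
The DEC implies $\rho+\bar p\ge0$, and ${}^{(3)}\!R\le0$ in types I–VIII [17]. In those types $\ln\tau$ is therefore concave. If it is bounded below for all $t$, it is constant. In particular, the oscillating functions $\tau(t)$ of [1] cannot belong to solutions that satisfy all the Einstein equations and (2.2).

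We turn to type IX. Let $\sigma^i$ be left-invariant forms on $S^3$ with $d\sigma^1=2\sigma^2\wedge\sigma^3$ and cyclically. A time-dependent rotation of the $\sigma^i$ is induced by a diffeomorphism, and it brings a general type IX metric with distinct principal scale factors to the form
$$
ds^2=(e^0)^2-\sum_i(e^i)^2,\qquad e^0=N\,dt,\qquad e^i=a_i(\sigma^i+w^i dt).
\tag{2.4}
$$
We write
$$
a_{1,2}=e^{\alpha+u\pm v},\qquad a_3=e^{\alpha-2u},\qquad \tau=e^{3\alpha},\qquad x_i=a_i^2,
$$
and $b_3=\ln(a_1/a_2)$ and cyclically. We also need
$$
U=\sum_ix_i^2-2\sum_{i<j}x_ix_j,\qquad W=x_1+x_2+x_3 .
$$
The structure equations are, cyclically,
$$
de^1=dt\wedge\Big(\frac{\dot a_1}{a_1}e^1+2w^3\frac{a_1}{a_2}e^2-2w^2\frac{a_1}{a_3}e^3\Big)+\frac{2a_1}{a_2a_3}\,e^2\wedge e^3 .
\tag{2.5}
$$
They give the second fundamental form $NK_{11}=\dot a_1/a_1$, $NK_{12}=2w^3\sinh b_3$, and the curvature ${}^{(3)}\!R=-2U/\tau^2$.

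### C. Field equations

For homogeneous fields the Euler–Lagrange expressions are homogeneous. Since $S^3$ is compact, it suffices to test them against homogeneous variations. When the $a_i$ are distinct, an off-diagonal variation of the spatial metric can be traded for a diffeomorphism and variations of the other fields. Hence no equation is lost by inserting (2.4) into the action.

The spin connection contributes $\frac i4\sum_{a<b<c}\Theta_{abc}\bar\psi\gamma^a\gamma^b\gamma^c\psi$ to (2.1), where $\Theta=e_a\wedge de^a$. By (2.5),
$$
\Theta_{123}=-2W/\tau,\qquad \Theta_{012}=4w^3\cosh b_3/N .
$$
Set $\chi=\sqrt\tau\,\psi\in\mathbb C^2\otimes\mathbb C^2$ in the Dirac representation. With the Pauli matrices $\hat\sigma_j$, define
$$
n_j=\chi^\dagger(\hat\sigma_j\otimes1)\chi,\qquad s_j=\chi^\dagger(1\otimes\hat\sigma_j)\chi .
$$
Then $S=n_3/\tau$, and $s$ is the spin. Regard $\chi$ as a $2\times2$ matrix. Its two products with its adjoint have the same eigenvalues, so $|n|=|s|=:q$.

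Let the fluid move along the left-invariant vector fields with angular velocity $\Omega^i$. Its velocity in the frame (2.4) is $V_i=a_i(w^i+\Omega^i)/N$, and its particle density is proportional to $\sqrt{1-V^2}/\tau$. The reduced Lagrangian is
$$
\begin{aligned}
L={}&\frac{\tau}{\kappa N}\Big(-3\dot\alpha^2+3\dot u^2+\dot v^2+4\sum_k(w^k)^2\sinh^2b_k\Big)-\frac N\kappa\Big(\frac U\tau+\Lambda\tau\Big)\\
&+\tfrac i2(\chi^\dagger\dot\chi-\dot\chi^\dagger\chi)+\sum_kw^ks_k\cosh b_k-N\Big(mn_3+\frac{Wn_1}{2\tau}\Big)\\
&+\frac{\tau Z\dot\varphi^2}{2N}-N\varepsilon_0\tau^{-\zeta}(1-V^2)^{(1+\zeta)/2},
\end{aligned}
\tag{2.6}
$$
where the constant $\varepsilon_0>0$ measures the amount of fluid.

Let $C$ be the conserved momentum of $\varphi$, and let $l_k=\partial L/\partial\Omega^k$. The Legendre transform of the fluid term is $NE-w\cdot l$, where $E=\varepsilon_0\tau^{-\zeta}+O(l^2)$ is analytic near $l=0$ and depends on $l$ through $\sum_k l_k^2/x_k$. A comoving fluid has $l=0$.

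Variation of $w^k$ gives the momentum constraints
$$
8\tau\,w^k\sinh^2b_k=-\kappa N\,(s_k\cosh b_k+l_k).
\tag{2.7}
$$
For a comoving fluid and $S\ne0$ we have $s\neq0$, so the metric can be neither isotropic nor diagonal. This is why we shall need a rotating background.

Eliminating $w^k$ and varying $N$, we obtain
$$
\begin{aligned}
\mathcal H={}&\frac\kappa\tau\Big[\frac{p_u^2-p_\alpha^2}{12}+\frac{p_v^2}{4}+\sum_k\frac{(s_k\cosh b_k+l_k)^2}{16\sinh^2b_k}\Big]+\frac U{\kappa\tau}+\frac{\Lambda\tau}\kappa\\
&+mn_3+\frac{Wn_1}{2\tau}+\frac{C^2}{2\tau Z(n_3/\tau)}+E=0 .
\end{aligned}
\tag{2.8}
$$
The evolution equations are Hamilton's equations for $N\mathcal H$. The vectors $s,n,l$ commute with one another, and each has the bracket $\{s_i,s_j\}=2\epsilon_{ijk}s_k$. Thus $q$, $C$ and $|l|$ are conserved. There remain six degrees of freedom, or five if $l=0$.

A solution of the reduced system determines $\varphi$ through $\dot\varphi=NC/(\tau Z)$. It determines $\chi$ through a linear equation with a Hermitian matrix, so $|\chi|$ is constant.

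The constraints (2.7) and (2.8) can be solved for $w^k$ and $\varepsilon_0$. The map $\chi\mapsto(s,n)$ is a submersion onto $\{|s|=|n|>0\}$, because it is equivariant under $SU(2)\times SU(2)$ and dilations, which act transitively there. Therefore a set of positive measure in the reduced variables, including $q,C,|l|$, comes from a set of positive measure in the manifold of type IX initial data. The same holds within the comoving data.

## III. Regular Solutions and Their Stability

### A. Exact stationary solutions

Define a length $a_0$ by $q=S_*a_0^3$, and put
$$
\eta=\kappa S_*a_0,\qquad \mu=\frac{\kappa C^2}{2a_0^4},\qquad f=\kappa\varepsilon_0a_0^{-1-3\zeta}.
$$
These numbers are fixed by the initial data. In particular, $\eta$ can be made small without changing the Lagrangian.

From now on we measure $a_i$ in units of $a_0$, the momenta $p_\alpha,p_u,p_v$ in units of $a_0^2/\kappa$, and $s,n,l$ in units of $q$. Multiplying (2.8) by $\kappa/a_0^4$ times the volume scale gives
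$$
\begin{aligned}
H={}&\frac{p_u^2-p_\alpha^2}{12}+\frac{p_v^2}{4}+U+\frac{\eta^2}{16}\sum_k\frac{(s_k\cosh b_k+l_k)^2}{\sinh^2b_k}+\frac\eta2Wn_1\\
&+\frac{\mu}{Z(S_*n_3/\tau)}+\eta^2(\hat m\tau n_3+\hat\Lambda\tau^2)+f\tau^{1-\zeta}+O(l^2)=0,
\end{aligned}
\tag{3.1}
$$
where $\hat m=m/(\kappa S_*)$ and $\hat\Lambda=\Lambda/(\kappa S_*)^2$. After a constant rescaling of time, $(\alpha,u,v)$ and their momenta are canonical, and $\{s_i,s_j\}=(2/\eta)\epsilon_{ijk}s_k$, with the same bracket for $n$ and $l$.

Let $\Phi$ be the value of $H$ at vanishing momenta, $l=0$ and $s=(0,0,1)$, with $n_3=\sqrt{1-n_1^2-n_2^2}$. At $l=0$, $H$ is even in each of $s_1,s_2,n_2$. A critical point of $\Phi$ with $n_2=0$ and $\Phi=0$ is therefore an exact stationary solution.

Substitute $\sinh^22v=\eta Y$, with $v>0$. Since
$$
U=e^{4\alpha}\left(4e^{4u}\sinh^22v-4e^{-2u}\cosh2v+e^{-8u}\right),
$$
both $\Phi$ and $\eta^{-1}\Phi_Y$ are analytic at $\eta=0$. There they equal
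$$
\begin{aligned}
\Phi&=e^{4\alpha}(e^{-8u}-4e^{-2u})+\frac{\mu}{Z(S_*n_3e^{-3\alpha})}+fe^{3(1-\zeta)\alpha},\\
\eta^{-1}\Phi_Y&=e^{4\alpha}(4e^{4u}-2e^{-2u})-\frac1{16Y^2}.
\end{aligned}
\tag{3.2}
$$
Consider the five equations
$$
\Phi=\Phi_\alpha=\Phi_u=\Phi_{n_1}=\eta^{-1}\Phi_Y=0
$$
for $(\mu,\alpha,u,n_1,Y)$. By (A), at $\eta=f=0$ they have the solution
$$
\mu=3Z(S_*),\qquad\alpha=u=n_1=0,\qquad Y=1/\sqrt{32}.
$$
The Jacobian is triangular, with diagonal entries
$$
1/Z(S_*),\qquad-27S_*\nu'(S_*),\qquad48,\qquad4,\qquad1/(8Y^3).
$$
The implicit function theorem gives a solution analytic in $(\eta,f)$ near $(0,0)$. It has $u,n_1=O(\eta)$, while $v$ is of exact order $\sqrt\eta$. The three scale factors are therefore distinct for small $\eta>0$. Differentiating $\Phi=0$ gives $\partial\mu/\partial f=-Z\tau^{1-\zeta}\ne0$, so $(\eta,\mu)$ can also serve as parameters.

We shall need the quantity
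$$
X_0(f)=-\frac{\Phi_{\alpha\alpha}}{6e^{4\alpha}}\bigg|_{\eta=0},\qquad X_0(0)=\tfrac92S_*\nu'(S_*)>0 .
\tag{3.3}
$$
It is not constant. To see this, put $G(\alpha)=e^{-4\alpha}/Z(S_*e^{-3\alpha})$ and $\gamma=1+3\zeta$. At $\eta=0$ the equilibrium conditions are
$$
\mu G+fe^{-\gamma\alpha}=3,\qquad\mu G'=\gamma fe^{-\gamma\alpha}.
$$
They give $\mu(G'+\gamma G)=3\gamma$ and $-6X_0=\mu(G''+\gamma G')$. Hence
$$
X_0=-\frac\gamma2\,\frac{d}{d\alpha}\ln(G'+\gamma G).
$$
Moreover $d\alpha/df=\gamma/(\mu G'')\neq0$ at $f=0$. If $X_0$ were constant, $G'+\gamma G$ would be an exponential in $\alpha$. Solving for $G$ would then give one of the forms excluded by (B).

We fix a closed interval $\mathcal J$ of small positive values of $f$ on which $X_0>0$ and $X_0\notin\{2,8,18,32\}$. All estimates below are uniform in $f\in\mathcal J$.

### B. Small oscillations

At the stationary solution define
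$$
P=\frac{x_1+x_2}{x_3},\quad D=\frac{x_1-x_2}{x_3},\quad\delta=2-P,\quad h=\frac{\eta n_1}{2x_3},\quad c=1+\frac h2,\quad\Gamma=4(c-\delta).
$$
Derivatives of $\Phi$ follow from
$$
U=(x_1-x_2)^2-2(x_1+x_2)x_3+x_3^2,\qquad \coth2v=P/D,
$$
together with $\partial_ux_{1,2}=2x_{1,2}$, $\partial_ux_3=-4x_3$ and $\partial_v(x_1\pm x_2)=2(x_1\mp x_2)$. The equations $\Phi_u=\Phi_v=0$ become
$$
D^2=c\,\delta,\qquad\frac{\eta^2}{x_3^2}=\frac{4\Gamma D^4}{P(P^2-D^2)} .
\tag{3.4}
$$
Thus $\delta$ is positive and of exact order $\eta$, and $h=O(\delta^2)$.

We write each squared frequency as $\omega^2=x_3^2X$. The linearized equation for $l$ is closed. At $l=0$ the equations for $(s_1,s_2)$ decouple from the remaining ones. The spectrum therefore splits into three parts.

#### 1. Scale factors and spinor invariants

Let $A$ be the Hessian of $\Phi$ in $(\alpha,u,v,n_1)$, divided by $x_3^2$. Since $\{n_1,n_2\}=2n_3/\eta$, the variable $n_2$ acts as the momentum of $n_1$. Four frequencies are then determined by
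$$
\det(A-XM)=0,\qquad M=\operatorname{diag}\Big(-6,\ 6,\ 2,\ \frac{\eta^2}{4n_3^2\Phi_{n_2n_2}}\Big).
\tag{3.5}
$$
Using (3.4), we find
$$
\begin{aligned}
A_{uu}&=16D^2-8P+64+4h(P+4)=48c+24\delta+O(\delta^3),\\
A_{uv}&=D(16P+8+4h)=D\,[40-16\delta+O(\delta^2)],\\
A_{vv}&=8P\Gamma+D^2(8-2\Gamma/P)=64-92\delta+O(\delta^2),\\
A_{\alpha v}&=D\,[16(P-1)+4h]=D\,[16+O(\delta)],\\
A_{\alpha u}&=4h\delta=O(\delta^3),\qquad A_{\alpha\alpha}=-6X_0+O(\delta).
\end{aligned}
\tag{3.6}
$$
As $\eta\to0$, both $\Phi_{n_1n_1}$ and $\Phi_{n_2n_2}$ tend to $\mu\nu/Z>0$. The mixed entries satisfy
$$
A_{\alpha n_1}=O(\delta),\qquad A_{un_1}=O(\delta^2),\qquad A_{vn_1}=O(\delta^{3/2}).
$$
For bounded $X$, eliminating $n_1$ from (3.5) thus changes (3.6) only within the error terms shown.

Consequently three roots $X_\alpha,X_u,X_v$ tend to $X_0$, $8$ and $32$. They are real because these limits are distinct. The product of all four roots is $\det A/\det M$, so the fourth root $X_n$ is positive and of exact order $\eta^{-2}$.

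For $X$ away from $X_0$ we may also eliminate $\alpha$. This leaves
$$
\big[48c+24\delta-6X+O(\delta^3)\big]\Big[64-92\delta-2X-\frac{128\,\delta}{3(X-X_0)}+O(\delta^2)\Big]=1600\delta-1280\delta^2+O(\delta^3).
$$
Solving near $X=8$ and $X=32$ gives
$$
\begin{aligned}
X_u&=8c-\frac{14}9\delta-\Big(\frac{1420}{243}+\frac{400}{81(8-X_0)}\Big)\delta^2+O(\delta^3),\\
X_v&=32-\Big(\frac{364}9+\frac{64}{3(32-X_0)}\Big)\delta+O(\delta^2).
\end{aligned}
\tag{3.7}
$$

#### 2. Spin

The spin moves as an Euler top, with
$$
\omega_s^2=\frac{\eta^2}{16}\big(\sinh^{-2}b_3-\sinh^{-2}b_1\big)\big(\sinh^{-2}b_3-\sinh^{-2}b_2\big).
$$
Insert $\sinh^{-2}b_3=4x_1x_2/(x_1-x_2)^2$ and its cyclic versions, and use (3.4). With $\hat x_i=x_i/x_3$ the result is
$$
X_s=\frac\Gamma P\,\frac{(\hat x_1^2-\hat x_2)(\hat x_2^2-\hat x_1)}{(\hat x_1-1)(\hat x_2-1)} .
$$
The denominator of the last fraction is $\Delta=-\delta(c-\delta)/4$. Its numerator is $\Delta^2+(5P-1)\Delta-P\delta^2$. Hence
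$$
X_s=16\delta+\frac{4(c-\delta)}{2-\delta}\Big[9-5\delta-\frac{\delta(c-\delta)}4\Big]=18c-\frac72\delta+\frac54\delta^2+O(\delta^3).
\tag{3.8}
$$

#### 3. Tilt

An infinitesimal $l$ precesses about the third axis with frequency
$$
\omega_l=\frac2\eta\,\frac{\partial H}{\partial l_3}=\frac\eta4\,\frac{\cosh2v}{\sinh^22v}.
$$
By (3.4),
$$
X_l=\tfrac14\Gamma P=2-3\delta+O(\delta^2).
\tag{3.9}
$$

#### 4. Independence of the frequencies

For small $\eta>0$ and $f\in\mathcal J$, all six frequencies are real, nonzero and distinct. They are therefore analytic in $(\eta,f)$, and the stationary solution is linearly stable.

The difficulty is that $\omega_l:\omega_u:\omega_s:\omega_v$ tends to the resonance $1:2:3:4$. Equations (3.7)–(3.9) show how it is lifted:
$$
\begin{aligned}
X_v-4X_u&=-\frac49\Big(77+\frac{48}{32-X_0}\Big)\delta+O(\delta^2),\\
4X_l-X_u&=-\frac{94}9\,\delta+O(\delta^2),\\
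X_u-\frac49X_s&=-\frac5{243}\Big(311+\frac{240}{8-X_0}\Big)\delta^2+O(\delta^3).
\end{aligned}
\tag{3.10}
$$

We claim that *the six frequencies are linearly independent over $\mathbb R$ as functions of $(\eta,f)$, on every open set of parameters.*

Suppose that $\sum_jk_j\sqrt{X_j}=0$ on an open set, with real constants $k_j$. By analyticity the relation persists for all small $\eta>0$ and all $f\in\mathcal J$.

Only $X_n$ is unbounded as $\eta\to0$, so $k_n=0$. The limit $\eta\to0$ then gives
$$
k_\alpha\sqrt{X_0(f)}+\sqrt2\,(k_l+2k_u+3k_s+4k_v)=0 .
$$
Since $X_0$ is not constant, $k_\alpha$ and the bracket both vanish. Eliminating $k_u$ leaves
$$
k_v\big(\sqrt{X_v}-2\sqrt{X_u}\big)+k_l\big(\sqrt{X_l}-\tfrac12\sqrt{X_u}\big)+k_s\big(\sqrt{X_s}-\tfrac32\sqrt{X_u}\big)=0 .
$$
By (3.10), only the first two terms contribute at order $\delta$. The coefficient of $k_v$ is a non-constant function of $f$, while that of $k_l$ is a nonzero constant. Hence $k_v=k_l=0$. At order $\delta^2$ the coefficient of $k_s$ is not identically zero, so $k_s=0$. Finally $k_u=0$, which proves the claim.

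### C. Invariant tori

Since $H_f>0$ for small $l$, we can solve $H=0$ in the form $f=-K$. On the level $K=-f$ we have $dH=H_f\,dK$. The flow of $K$ is therefore the physical evolution in a new time variable. Its frequencies differ from those above by a common positive factor, which does not affect linear independence.

For a comoving fluid, $K$ has five degrees of freedom and depends on the parameters $\xi=(\eta,\mu)$.

For a tilted fluid, note that $K$ is invariant under the simultaneous sign change of $s_1,s_2,l_1,l_2$. Its Hessian in the variables other than $s$ and $l$ is non-degenerate. The stationary solution therefore continues analytically to $s=(0,0,1)$, $l=(0,0,l_3)$ for small $l_3$.

The six frequencies are simple, so they are analytic in $\xi=(\eta,\mu,l_3)$ across $l_3=0$. They stay real because the system is Hamiltonian on each sphere $|l|=\text{const}$. They are independent on the slice $l_3=0$, and hence on every nearby open set, including those with $l_3>0$.

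In both cases we have an analytic family of elliptic equilibria with linearly independent frequency functions. We apply the following published result.

**Rüssmann's theorem** [18,19]. *Let $h_0$ be real analytic near a closed box $\mathcal Y\subset\mathbb R^{d}$, and suppose that $\nabla h_0(\mathcal Y)$ lies in no hyperplane through the origin. Let $h_1$ be real analytic and sufficiently small on a fixed complex neighbourhood of $\mathcal Y\times\mathbb T^d$. Then $h_0+h_1$ has invariant $d$-tori that are close to the unperturbed ones and carry quasi-periodic motions. The measure of the part of $\mathcal Y\times\mathbb T^d$ not covered by these tori tends to zero with the size of $h_1$.*

Let $\xi$ range over a small box $\mathcal B$. Choose Darboux coordinates, analytic in $\xi$, that are centred at the equilibrium and diagonalize the quadratic part of $K$. This is possible because the frequencies are distinct. Write the corresponding actions as $r^2y_j$ and the angles as $\theta_j$. The motion is governed by
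$$
\omega(\xi)\cdot y+r\,R(\xi,y,\theta,r),
$$
where the $\omega_j$ now carry signs. For any fixed $y_{\min}>0$, the function $R$ is analytic and uniformly bounded on a complex neighbourhood of $\{\xi\in\mathcal B,\ y_{\min}\le y_j\le1,\ \theta\text{ real}\}$.

Regard $\xi$ as further actions conjugate to auxiliary angles, and add $|\xi|^2/2$ to the Hamiltonian. This leaves $\xi$ constant and does not change the equations for $(y,\theta)$. The unperturbed Hamiltonian is now
$$
h_0=\tfrac12|\xi|^2+\omega(\xi)\cdot y .
$$
Suppose that its gradient lies in a hyperplane:
$$
k'\cdot\xi+(k'\cdot\partial_\xi)\,\omega\cdot y+k\cdot\omega\equiv0 .
$$
The coefficient of $y$ gives $(k'\cdot\partial_\xi)\omega=0$. Applying $k'\cdot\partial_\xi$ to the remaining terms gives $|k'|^2=0$. Then $k=0$ by Sec. III B 4. Thus Rüssmann's theorem applies.

Since $y_{\min}$ is arbitrary, we obtain the following conclusion. Among the data with $\xi\in\mathcal B$ and all actions below $r^2$, the fraction that move quasi-periodically and stay forever within $O(r)$ of the equilibrium tends to one as $r\to0$.

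### D. Regularity and the dominant energy condition

Take any of these quasi-periodic solutions and set $N=1$. Its reduced variables stay in a compact set on which the $a_i$ are positive and distinct, and $\varepsilon_0>0$. The derivative of $t$ with respect to the time of $K$ is bounded above and below by positive constants. Hence $t$ ranges over all of $\mathbb R$.

After discarding the null set of data with $p_\alpha=0$, the volume is a non-constant quasi-periodic function. It therefore has infinitely many maxima and minima, both in the past and in the future.

By (2.5) and Hamilton's equations, the frame components of the Riemann tensor and of each of its covariant derivatives are analytic functions of the reduced variables. They are thus bounded. So are $\psi$, $\dot\varphi$ and $\varepsilon$.

Next consider a geodesic with affine parameter $\varsigma$, and let $\pi_i$ be the components of its spatial momentum along $\sigma^i$. They are related by a rotation to the three conserved Killing momenta, so $\sum_i\pi_i^2$ is constant. Therefore
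$$
(dt/d\varsigma)^2=\text{const}+\sum_i\pi_i^2/a_i^2
$$
is bounded. On a finite affine interval the tangent vector stays in a compact subset of the tangent bundle of $\mathbb R\times S^3$. Every geodesic is consequently complete.

It remains to verify (2.2). On a stationary solution with $l=0$, the structure functions (2.5) are constants. In units of $a_0$ we have $w^1=w^2=0$ and $|w^3|=\omega_l/(2\tau)$, which has a finite limit as $\eta\to0$. In the same limit $u,v\to0$.

The structure constants therefore converge to those of the Einstein static universe of radius $e^\alpha$, written in rotating coordinates. The curvature is a polynomial in these constants, so it converges as well. Since $\Lambda a_0^2=O(\eta^2)$, the Einstein equations give
$$
\kappa a_0^2\,T_{ab}\longrightarrow e^{-2\alpha}\operatorname{diag}(3,-1,-1,-1).
\tag{3.11}
$$
On null vectors $(1,\mathbf x)$ and $(1,\mathbf y)$ the limiting tensor takes the value
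$$
e^{-2\alpha}(3-\mathbf x\cdot\mathbf y)\ge2e^{-2\alpha}.
$$
Every future-directed causal vector is a non-negative combination of such null vectors. Hence (2.2) holds for all tensors near the limit (3.11).

In the same units the fluid contributes only $O(f)$. We choose in turn $\mathcal J$ close to zero, then $\eta$, then $l_3$, then $r$ sufficiently small. By continuity, the DEC then holds at all times along all our solutions. It holds for the total tensor and for its spinor–scalar part alone, whether or not the $\Lambda$-term is included. We have proved the following.

**Theorem.** *Let $Z$ satisfy (A) and (B). Let $m$ and $\Lambda$ be any real numbers, and let $0\le\zeta\le1$. Then the Einstein–spinor–scalar–fluid system has a family of linearly stable, stationary, rotating Bianchi type IX solutions. Every neighbourhood of each of them contains a set of type IX initial data of positive Lebesgue measure whose developments have these properties.*

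1. *They exist for all time. The scale factors are bounded above and away from zero, and the volume oscillates forever, quasi-periodically in a time variable comparable with $t$.*
2. *They are geodesically complete. The curvature and each of its covariant derivatives are bounded in the frame (2.4).*
3. *They satisfy the dominant energy condition at every point.*

*This holds both among all type IX data, with tilt allowed, and among the data with a comoving fluid. The proportion of such data tends to one near the stationary family, in the sense of Sec. III C. No solution of another Bianchi type has both properties 1 and 3.*

The last statement is the consequence of (2.3) noted in Sec. II B.

### E. Particular couplings

The functions excluded by (B) are entire functions of $\ln S$. Hence (B) holds whenever $Z$ is entire in $\ln S$ and has a complex zero. This is so in both cases below.

#### 1. $F=S^n$

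For $\lambda>0$, the function $\nu=n\lambda S^n/(1+\lambda S^n)$ increases from $0$ to $n$ with positive derivative. Thus (A) holds for every $n>4/3$, with
$$
S_*^n=\frac4{\lambda(3n-4)},\qquad X_0(0)=6n-8 .
$$
This includes the quartic coupling $F=S^2$ and the example $n=4$, $\lambda=0.1$ of [1].

#### 2. $F=\sin S$

Let $0<|\lambda|<1$, so that $Z>0$, and let $S_j\to\infty$ be the minima of $Z$. As $j\to\infty$,
$$
\nu(S_j+z/S_j)\longrightarrow\frac{|\lambda|\,z}{1-|\lambda|}
$$
in $C^1$ on bounded intervals of $z$. For every large $j$, the function $\nu$ therefore crosses $4/3$ with positive slope. Thus (A) holds at infinitely many points $S_*$, and the theorem applies to each of them.

## IV. Conclusion

The derivative-coupled spinor and scalar fields of [1] do support regular oscillating universes that obey the dominant energy condition. Among the Bianchi models these occur only in type IX. There they form a set of positive measure, even when shear, rotation of the principal axes, spin precession and fluid tilt are all allowed. No $\Lambda$-term is needed, and a trigonometric coupling serves as well as a power law. The singularity theorems are evaded because the total stress has $p\approx-\rho/3$ and does not satisfy the strong energy condition throughout a cycle.

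The theorem has definite limits. The oscillations have small amplitude. The set of data has positive measure but is not shown to be open. A small amount of fluid is used to lift the frequency degeneracy. Finally, only homogeneous perturbations are treated. We have thus carried out a KAM analysis of the kind proposed in [8] for the full homogeneous sector of the present model, and we make no claim about inhomogeneous modes.
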